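\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title[Torus fixed points via Cramer's rule]{Torus fixed points on quotients of affine spaces via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30}
\keywords{Geometric invariant theory, fixed point loci, Levi subgroups}

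\begin{document}

\begin{abstract}
Let a reductive complex group act freely on the stable locus of a representation. Brecan and Franzen proved that each component of the fixed point locus of a torus on the stable quotient is itself the stable quotient of a linear subspace by a Levi subgroup. We give a short proof from the Hilbert--Mumford criterion and textbook facts about algebraic groups and their quotients. It needs neither Kempf's optimal one-parameter subgroups nor Luna's theorems, and it extends to actions with finite stabilizers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the fixed points of a torus on a stable quotient $V^{\st}(G,\theta)/G$. Here $V$ is a finite-dimensional representation of a connected reductive complex group $G$, and $\theta$ is a character of $G$. The torus $\TT$ acts linearly on $V$ and commutes with $G$. Grassmannians, quiver moduli and many toric varieties are examples.

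For quiver moduli, the fixed point components were identified with moduli spaces of covering quivers by Weist \cite[Theorem~3.8]{Wei13}, following work of Reineke \cite{Rei05}. Brecan and Franzen \cite[Theorem~6.3]{BF23} extended this description to every $G$ which acts freely on the stable locus. Our aim is to give a simpler proof of their theorem.

To state it, let $T\subseteq G$ be a maximal torus with Weyl group $W$, and let $\pi$ be the quotient map. For a morphism of algebraic groups $\rho\colon\TT\to G$, let $G_\rho$ be the centralizer of $\rho(\TT)$, and put
\[
V_\rho=\{v\in V\mid t.v=\rho(t)v\text{ for all }t\in\TT\},\qquad
F_\rho=\pi\bigl(V_\rho\cap V^{\st}(G,\theta)\bigr).
\]

\begin{thm*}[Brecan--Franzen; Theorem~\ref{t:main}]
If $G$ acts freely on $V^{\st}(G,\theta)$, then
\[
\bigl(V^{\st}(G,\theta)/G\bigr)^{\TT}=\bigsqcup_\rho F_\rho
\qquad\text{and}\qquad
F_\rho\cong V_\rho^{\st}(G_\rho,\theta)/G_\rho ,
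\]
where $\rho$ runs through representatives of the $W$-orbits of morphisms $\TT\to T$. Only finitely many $F_\rho$ are non-empty. These are irreducible, and they are the connected components of the fixed point locus.
\end{thm*}

The substance of the theorem lies in two statements. The first compares two notions of stability.

\begin{thm*}[Theorem~\ref{t:stable}]
A point of $V_\rho$ is $\theta$-stable for $G$ if and only if it is $\theta$-stable for $G_\rho$.
\end{thm*}

In \cite[Theorem~4.6]{BF23}, one-parameter subgroups $\lambda$ with $\langle\theta,\lambda\rangle<0$ are treated by Kempf's theory \cite{Kem78}, and those with $\langle\theta,\lambda\rangle=0$ by Borel's fixed point theorem. We use the second of these arguments, which is due to Brecan and Franzen. Our contribution here is only to note that it works for every value of $\langle\theta,\lambda\rangle$, so that Kempf's theory can be left out.

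The second statement identifies the varieties $F_\rho$.

\begin{thm*}[Theorem~\ref{t:iso}]
The set $F_\rho$ is closed, and the natural map $V_\rho^{\st}(G_\rho,\theta)/G_\rho\to F_\rho$ is an isomorphism.
\end{thm*}

In \cite[Section~5]{BF23}, the map to $V^{\st}(G,\theta)/G$ is shown to be proper, injective, and injective on tangent spaces. Properness is deduced from Luna's finiteness theorem \cite{Lun75} by way of the affine and semi-stable quotients. The computation of tangent spaces rests on the slice theorem \cite{Lun73}.

We replace all of this by a formula for the inverse map. Fix a generic $\xi\in\Lie\TT$. If $v$ lies over a fixed point, then the linear equation
\[
\gamma(v)\,v=\xi.v
\]
has a unique solution $\gamma(v)\in\Lie G$, and $\gamma$ is a morphism by Cramer's rule. The preimage $\pi^{-1}(F_\rho)$ is the preimage under $\gamma$ of the adjoint orbit of $d\rho(\xi)$. This orbit is closed, so $F_\rho$ is closed. The inverse map is obtained by moving $v$ in its $G$-orbit until $\gamma(v)=d\rho(\xi)$.

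The devices involved are familiar from other settings. The element $\gamma(v)$ is analogous to the infinitesimal gauge transformation attached to a circle-fixed Higgs bundle, as in \cite[Section~7]{Hit87}. Recovering a $G$-variety over $G/L$ from a single fiber is a classical technique; see \cite[Section~3.7]{Slo80}. A decomposition of the same shape as above is known for the stack of graded points of a quotient stack \cite[Theorem~1.4.8]{HL14}. Related fixed point loci are studied by Hoskins and Schaffhauser \cite{HS16} for finite groups acting on quiver moduli, by Mozgovoy \cite{Moz23} for translation quiver varieties, and by Ontani \cite[Proposition~3.1]{Ont23} when $G$ is a torus. Our proof uses no result from these papers or from \cite{BF23}.

Section~\ref{s:setup} lists the standard facts that we need. Section~\ref{s:lifts} treats lifts of fixed points and their stability, Section~\ref{s:iso} constructs the inverse map, and Section~\ref{s:components} completes the proof. Freeness is used in only one lemma, and in Section~\ref{s:finite} we remove it by reparametrizing the torus.

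\section{Setup}\label{s:setup}

The ground field is $\CC$. Varieties may be reducible, and locally closed subsets carry their reduced structure. A morphism between algebraic groups is understood to be a homomorphism. We keep the notation of the introduction and put $\fg=\Lie G$. We write $gv$ and $xv$ for the actions of $G$ and $\fg$ on $V$, and $t.v$ and $\xi.v$ for those of $\TT=(\CC^\times)^r$ and $\Lie\TT=\CC^r$.

A point $v\in V$ is \emph{$\theta$-semi-stable} if some semi-invariant polynomial of weight $\theta^n$, with $n>0$, does not vanish at $v$. It is \emph{$\theta$-stable} if, in addition, its stabilizer is finite and its orbit is closed in the semi-stable locus. The stable points form a $G$-invariant open subset
\[
X:=V^{\st}(G,\theta).
\]
We say that a one-parameter subgroup $\lambda\colon\CC^\times\to G$ \emph{destabilizes} $v$ if $\lambda$ is non-trivial, $\lim_{z\to0}\lambda(z)v$ exists, and $\langle\theta,\lambda\rangle\le0$.

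\begin{thm}[Hilbert--Mumford criterion, {\cite[Proposition~2.5]{Kin94}}]\label{t:HM}
A point of $V$ is $\theta$-stable if and only if no one-parameter subgroup of $G$ destabilizes it.
\end{thm}

(King works modulo the kernel of the representation. If this kernel is infinite, then with our definitions no point is stable and every point is destabilized.)

By \cite[Theorems~1.1 and~1.10]{MFK94}, there is a geometric quotient $\pi\colon X\to X/G$, which locally on $X/G$ has the form $\Spec A\to\Spec A^G$. For a $G$-invariant ideal $I\subseteq A$, the map $A^G\to(A/I)^G$ is onto by complete reducibility. This gives the following well-known property.
\begin{enumerate}
\item[(Q)] If $Y\subseteq X$ is closed and $G$-invariant, then $\pi(Y)$ is closed, and every $G$-invariant morphism on $Y$ factors through a morphism on $\pi(Y)$.
\end{enumerate}

From the theory of algebraic groups we use the following facts.
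\begin{enumerate}
\item[(A)] For a point $y$ of a $G$-variety, the map $G/\operatorname{Stab}_G(y)\to Gy$ is an isomorphism \cite[6.7]{Bor91}.
\item[(B)] Every subtorus of a linear algebraic group can be conjugated into a given maximal torus \cite[11.3]{Bor91}.
\item[(C)] A torus acting on a non-empty projective variety has a fixed point \cite[10.4]{Bor91}.
\item[(D)] For a one-parameter subgroup $\lambda$ of $G$, the elements $g$ for which $\lim_{z\to0}\lambda(z)g\lambda(z)^{-1}$ exists form a parabolic subgroup $P_\lambda$ \cite[8.4.5]{Spr98}.
\item[(E)] The adjoint orbit of a semi-simple element of $\fg$ is closed \cite[9.2]{Bor91}.
\item[(F)] The centralizer $L$ of a subtorus of $G$ is a Levi subgroup \cite[20.4]{Bor91}. In particular, it is connected and reductive, and $G\to G/L$ has Zariski-local sections, given by the translates of the big cell $U^-\times U^+\times L\hookrightarrow G$ \cite[14.21]{Bor91}.
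\end{enumerate}

Since $\TT$ commutes with $G$, it preserves $X$ and acts on $X/G$. The following hypothesis is in force until the end of Section~\ref{s:components}.

\begin{ass}\label{a:free}
Every point of $X$ has trivial stabilizer in $G$.
\end{ass}

\section{Lifts of fixed points and their stability}\label{s:lifts}

The lifts of fixed points form the closed $G$-invariant subset
\[
Z:=\pi^{-1}\bigl((X/G)^{\TT}\bigr)=\{v\in X\mid \TT.v\subseteq Gv\}
\]
of $X$. For a morphism $\rho\colon\TT\to G$, put $X_\rho:=X\cap V_\rho$. Then $X_\rho\subseteq Z$ and $F_\rho=\pi(X_\rho)$. As the two actions commute, we have
\begin{equation}\label{e:conj}
gV_\rho=V_{g\rho g^{-1}}\quad\text{and}\quad gX_\rho=X_{g\rho g^{-1}}\qquad\text{for all }g\in G.
\end{equation}
In particular, $V_\rho$ is a representation of $G_\rho$. The first lemma is standard; compare \cite[Lemma~3.1]{Wei13} and \cite[Lemma~4.1]{BF23}.

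\begin{lem}\label{l:lift}
Each $v\in Z$ lies in $X_\rho$ for exactly one morphism $\rho\colon\TT\to G$.
\end{lem}

\begin{proof}
By Assumption~\ref{a:free} and (A), the orbit map $G\to Gv$ is an isomorphism. So there is a unique map $\rho$ with $t.v=\rho(t)v$ for all $t$, and it is regular. It is a homomorphism because $\rho(st)v=t.(s.v)=\rho(s)(t.v)=\rho(s)\rho(t)v$.
\end{proof}

\begin{thm}\label{t:stable}
For every morphism $\rho\colon\TT\to G$, we have $X_\rho=V_\rho^{\st}(G_\rho,\theta)$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{t:HM} to both groups. Since $G_\rho\subseteq G$, it suffices to show the following: if $v\in V_\rho$ is destabilized by a one-parameter subgroup $\lambda$ of $G$, then it is destabilized by one of $G_\rho$.

Put $P=P_\lambda$, and let $V_+$ be the subspace of all $u\in V$ for which $\lim_{z\to0}\lambda(z)u$ exists. It is preserved by $\TT$. It is also preserved by $P$, since $\lambda(z)pu=(\lambda(z)p\lambda(z)^{-1})\lambda(z)u$. Hence
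\[
Y:=\{gP\in G/P\mid g^{-1}v\in V_+\}
\]
is well defined. It contains the trivial coset, and it is closed in the projective variety $G/P$ because its preimage in $G$ is closed. It is invariant under $\rho(\TT)$ because
\[
(\rho(t)g)^{-1}v=g^{-1}(t^{-1}.v)=t^{-1}.(g^{-1}v).
\]
By (C), some $gP\in Y$ is fixed by $\rho(\TT)$, that is, $g^{-1}\rho(\TT)g\subseteq P$. By (B), we can choose $g$ in its coset so that $g^{-1}\rho(\TT)g$ lies in a maximal torus of $P$ containing the image of $\lambda$. Then $\lambda':=g\lambda g^{-1}$ is a non-trivial one-parameter subgroup of $G_\rho$ with $\langle\theta,\lambda'\rangle=\langle\theta,\lambda\rangle$. As $g^{-1}v\in V_+$, the limit $\lim_{z\to0}\lambda'(z)v$ exists. So $\lambda'$ destabilizes $v$.
\end{proof}

\section{An isomorphism of quotients}\label{s:iso}

Fix $\xi\in\Lie\TT=\CC^r$ with $\QQ$-linearly independent coordinates. No non-trivial character of $\TT$ is trivial on the subgroup $\exp(\CC\xi)$, so this subgroup is Zariski dense. For a morphism $\rho\colon\TT\to G$, put
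\[
x_\rho:=d\rho(\xi)\in\fg .
\]
This element is semi-simple, being tangent to a torus. It determines $\rho$, because $\rho(\exp z\xi)=\exp(zx_\rho)$ for all $z\in\CC$. Since $\Ad_g x_\rho=x_{g\rho g^{-1}}$, it follows that the stabilizer of $x_\rho$ in $G$ is $G_\rho$.

By Lemma~\ref{l:lift}, we may define a map
\[
\gamma\colon Z\longrightarrow\fg,\qquad \gamma(v)=x_\rho\quad\text{for }v\in X_\rho .
\]
It satisfies $\gamma^{-1}(x_\rho)=X_\rho$, and it is $G$-equivariant by \eqref{e:conj}.

\begin{lem}\label{l:cramer}
The map $\gamma$ is a morphism of varieties.
\end{lem}

\begin{proof}
Differentiating $\rho(t)v=t.v$ in the direction $\xi$ gives $\gamma(v)v=\xi.v$. This is a system of linear equations for $\gamma(v)$ whose coefficients and right-hand side are linear in $v$. Its matrix represents the map $\fg\to V$, $x\mapsto xv$, which is injective because $v$ has finite stabilizer. So $Z$ is covered by the open subsets on which a given minor of size $\dim\fg$ is non-zero. On each of them, $\gamma$ is regular by Cramer's rule.
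\end{proof}

By Theorem~\ref{t:stable}, we have the geometric quotient $\pi_\rho\colon X_\rho\to V_\rho^{\st}(G_\rho,\theta)/G_\rho$. The restriction of $\pi$ to $X_\rho$ is $G_\rho$-invariant, so it equals $i_\rho\circ\pi_\rho$ for a morphism $i_\rho$ with image $F_\rho$.

\begin{thm}\label{t:iso}
The set $F_\rho$ is closed in $X/G$, and $i_\rho\colon V_\rho^{\st}(G_\rho,\theta)/G_\rho\to F_\rho$ is an isomorphism.
\end{thm}

\begin{proof}
Let $C\subseteq\fg$ be the adjoint orbit of $x_\rho$, which is closed by (E). By Lemma~\ref{l:cramer}, the set $GX_\rho=\gamma^{-1}(C)$ is closed in $Z$, hence in $X$. So $F_\rho=\pi(GX_\rho)$ is closed by (Q).

Define a $G$-invariant map
\[
q\colon GX_\rho\longrightarrow V_\rho^{\st}(G_\rho,\theta)/G_\rho,\qquad q(gv)=\pi_\rho(v)\quad\text{for }g\in G,\ v\in X_\rho .
\]
It is well defined: if $gv=g'v'$ with $v,v'\in X_\rho$, then applying $\gamma$ gives $\Ad_gx_\rho=\Ad_{g'}x_\rho$, so $g^{-1}g'\in G_\rho$.

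By (A) and (F), the orbit $C\cong G/G_\rho$ is covered by open sets $U$ which admit a regular map $s\colon U\to G$ with $\Ad_{s(y)}x_\rho=y$. For $u\in\gamma^{-1}(U)$, the point $s(\gamma(u))^{-1}u$ lies in $\gamma^{-1}(x_\rho)=X_\rho$, and so
\[
q(u)=\pi_\rho\bigl(s(\gamma(u))^{-1}u\bigr).
\]
Thus $q$ is a morphism. By (Q), it descends to a morphism $j$ on $F_\rho$. For $v\in X_\rho$, we have $j(\pi(v))=\pi_\rho(v)$ and $i_\rho(\pi_\rho(v))=\pi(v)$. So $j$ is inverse to $i_\rho$.
\end{proof}

\begin{ex}
Let $G=\mathrm{GL}_m(\CC)$ act on $m\times n$ matrices from the left, with $m\le n$ and $\theta=\det$. Then $X/G$ is a Grassmannian. Let $\TT=(\CC^\times)^n$ scale the columns. The equation for $\gamma$ reads $\gamma(A)A=A\diag(\xi_1,\dots,\xi_n)$. Where the columns indexed by $I$ form an invertible matrix $A_I$, its solution is $\gamma(A)=A_I\diag(\xi_i)_{i\in I}A_I^{-1}$. The eigenvalues of $\gamma$ distinguish the $\binom nm$ fixed points.
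\end{ex}

\section{The components of the fixed point locus}\label{s:components}

It remains to describe the index set. The first part of the next lemma is the usual Frattini argument.

\begin{lem}\label{l:index}
\leavevmode
\begin{enumerate}
\item In each $G$-conjugacy class of morphisms $\TT\to G$, those with image in $T$ form exactly one $W$-orbit.
\item There are only finitely many $\rho\colon\TT\to T$ with $X_\rho\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (B), each class contains a morphism with image in $T$. Suppose that $\rho$ and $\rho'=g\rho g^{-1}$ are two of them. Then $T$ and $gTg^{-1}$ are maximal tori of $G_{\rho'}$. By (B), there is an $h\in G_{\rho'}$ such that $hg$ normalizes $T$, and $hg$ conjugates $\rho$ to $\rho'$.

(2) For $\rho\colon\TT\to T$, the subspace $V_\rho$ is a sum of weight spaces of $T\times\TT$ in $V$. So only finitely many sets $X_\rho$ occur. By Lemma~\ref{l:lift}, a non-empty $X_\rho$ determines $\rho$.
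\end{proof}

\begin{thm}\label{t:main}
Let $R$ be a set of representatives of the $W$-orbits of morphisms $\TT\to T$. Then
\[
\bigl(V^{\st}(G,\theta)/G\bigr)^{\TT}=\bigsqcup_{\rho\in R}F_\rho,
\qquad
F_\rho=\pi\bigl(V_\rho\cap V^{\st}(G,\theta)\bigr)\cong V_\rho^{\st}(G_\rho,\theta)/G_\rho .
\]
Only finitely many of these $F_\rho$ are non-empty. The non-empty ones are irreducible, and they are the connected components of the fixed point locus.
\end{thm}

\begin{proof}
By Lemma~\ref{l:lift}, \eqref{e:conj} and Lemma~\ref{l:index}, the set $Z$ is the disjoint union of the sets $GX_\rho$ with $\rho\in R$, and only finitely many of them are non-empty. As the fibers of $\pi$ are the $G$-orbits, $(X/G)^{\TT}$ is the disjoint union of their images $F_\rho$. By Theorem~\ref{t:iso}, each $F_\rho$ is closed and isomorphic to $V_\rho^{\st}(G_\rho,\theta)/G_\rho$. A non-empty $F_\rho$ is irreducible, being the image of an open subset of the vector space $V_\rho$. Finally, the members of a finite partition into non-empty closed connected subsets are the connected components.
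\end{proof}

\section{Application: Finite stabilizers}\label{s:finite}

We now drop Assumption~\ref{a:free}. It was used only in Lemma~\ref{l:lift}, which can fail without it.

\begin{ex}\label{e:weighted}
Let $G=\TT=\CC^\times$ act on $\CC^2$ by $g(a,b)=(ga,g^2b)$ and $t.(a,b)=(a,tb)$, and let $\theta=\mathrm{id}$. The point $(0,1)$ lies in $Z$. It lies in no $X_\rho$, since no morphism satisfies $\rho(t)^2=t$.
\end{ex}

The remedy is to pass to a finite cover of the torus, as is customary for Deligne--Mumford stacks; see \cite{Kre99,AKLPR22}. The stabilizers of the points of $X$ are the fibers of the quasi-finite morphism of varieties $\{(g,v)\in G\times X\mid gv=v\}\to X$, so their orders are bounded. Let $n\ge1$ be a common multiple of these orders.

\begin{thm}\label{t:finite}
Without Assumption~\ref{a:free}, Theorem~\ref{t:main} holds with $V_\rho$ replaced throughout by
\[
\{v\in V\mid t^n.v=\rho(t)v\text{ for all }t\in\TT\}.
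\]
\end{thm}

\begin{proof}
Letting $t$ act as $t^n$ changes neither the fixed point locus nor $Z$. So it is enough to prove Lemma~\ref{l:lift} for this new action.

Let $v\in Z$, and let $H$ be the identity component of the closed subgroup $\{(g,t)\mid gv=t.v\}$ of $G\times\TT$. Denote its two projections by $p_1$ and $p_2$. Then $p_2\colon H\to\TT$ is onto, and its kernel is finite of order dividing $n$. The commutator subgroup of $H$ is connected and lies in this kernel, so $H$ is commutative. Hence $h\mapsto p_1(h)^n$ is a homomorphism which is trivial on $\ker p_2$. It therefore equals $\rho\circ p_2$ for a morphism $\rho\colon\TT\cong H/\ker p_2\to G$. For $(g,t)\in H$, we obtain $\rho(t)v=g^nv=t^n.v$, as required.

If $\rho'$ is another such morphism, then $t\mapsto\rho'(t)^{-1}\rho(t)$ maps the connected variety $\TT$ to the finite stabilizer of $v$. So this map is constant, and $\rho'=\rho$.
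\end{proof}

In Example~\ref{e:weighted}, we can take $n=2$. The morphisms $\rho(t)=1$ and $\rho(t)=t$ then give the two fixed points $\pi(1,0)$ and $\pi(0,1)$.

\end{document}
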